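\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[linesnumbered,vlined,ruled]{algorithm2e}
\usepackage{hyperref}

\newcommand{\id}[1]{\langle #1\rangle}
\newcommand{\lc}{\mathsf{lc}}
\newcommand{\rem}{\mathsf{rem}}
\newcommand{\sqfp}{\mathrm{sqfp}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\Peel}{\ensuremath{\mathtt{Peel}}}
\newcommand{\Pivots}{\ensuremath{\mathtt{Pivots}}}
\newcommand{\Split}{\ensuremath{\mathtt{Split}}}

\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Theo}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{ex}{Example}
\theoremstyle{remark}
\newtheorem{Rmk}{Remark}

\title{Bivariate lexicographic Gr\"obner bases modulo a univariate
polynomial: a short Euclidean proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

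\begin{abstract}
Take $a,b\in k[x,y]$ and a monic non-constant $T\in k[x]$.
Dahan proved that an algorithm of Euclidean type, which never factors, can write
$\id{a,b,T}$ as a direct product of ideals given by minimal lexicographic
Gr\"obner bases. His proof combines subresultants, Weierstrass factorization,
Lazard's structure theorem and a dynamic evaluation that allows nilpotents.
We give a proof that needs none of these and consists of four short lemmas.
Euclid's algorithm is run modulo a divisor of $T$, which shrinks whenever a
leading coefficient fails to be invertible. The divisor reached is removed
from $T$ and the process is repeated. Each element of the basis is then recovered
with at most one division per round. The computation never branches: the
product decomposition is read off at the end. The proof holds over any field and for
any number of generators, and it removes the hypothesis that $a$ and $b$ are
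not nilpotent modulo any primary factor of $T$.
\end{abstract}

\section{Introduction}

\subsection{Context and results}
Over a field, Euclid's algorithm finds a generator of an ideal of univariate
polynomials. Over $k[x]/\id{T}$ it meets leading coefficients that cannot be
inverted, and the ideal may have no single generator. The natural substitute for
the gcd is then a Gr\"obner basis for the lexicographic order with $x\prec y$
(a lexGb for short). Dahan~\cite{Da20} showed that lexGbs remain
within reach of a Euclidean method. His approach repairs each bad divisor. It
splits $T$ until the relevant coefficients are invertible or nilpotent, and
then replaces the divisor by a monic polynomial through Weierstrass
factorization. Each subroutine has to manage the resulting branches, and
the whole construction takes twelve algorithms.

We leave the bad divisor as it is and lower the modulus instead.
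Monic polynomials are produced afterwards, in a backward pass.
A small case shows both passes.

\begin{ex}[Forward and backward pass]\label{ex:intro}
Let $I=\id{a,b,T}$ with
$$a=y^3-y^2+x,\qquad b=xy^3+y^2-y,\qquad T=x^2 .$$
The leading coefficient of $b$ is not invertible modulo $x^2$, so we lower the
modulus to $x$. There $b$ looks like $y^2-y$, and the quotient of $a$ by $b$
is $y$. The subtraction is done at full precision: $a-yb=x(1-y^4)$. Hence
$$I=\id{b}+xJ,\qquad\text{where}\quad J=\id{b,\ 1-y^4,\ x}=\id{x,\ y-1}.$$
Now we go back from $J$ to $I$. In degree less than $2$ in $y$, the elements of
$I$ are those of $xJ$, which gives $x^2$ and $x(y-1)$. In degree $2$, we take
$w=y^2-y\in J$ and add to it the remainder of $b$ by $w$, namely $xy$. The
result $[\,x^2,\ x(y-1),\ y^2+(x-1)y\,]$ is a minimal lexGb of $I$.\qed
\end{ex}

\paragraph{Main results}
The main theorem of~\cite{Da20} (Theorem~4 there) assumes that $k$ is perfect and that
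\begin{equation}\label{eq:H}
\text{no irreducible factor of $T$ divides $a$, and none divides $b$.}\tag{H}
\end{equation}
It provides, without factorization and without a general Gr\"obner basis algorithm,
a family of minimal lexGbs $(\calG_i)_i$ with
$\prod_i\id{\calG_i}=\id{a,b,T}$. Their univariate elements are pairwise
coprime, and within each $\calG_i$ the non-constant leading coefficients in $y$ have
the same squarefree part. For $T$ a power of an irreducible polynomial, a single
basis is obtained \cite[Theorem~3]{Da20}.

Theorems~\ref{th:gb} and~\ref{th:family} below prove these results for any field
and any finite list of generators. They do not need~\eqref{eq:H}, whose removal
was left open in~\cite{Da20}. Theorem~\ref{th:gb} also gives a single minimal lexGb for
every $T$. The proofs rely only on B\'ezout identities and unique factorization in $k[x]$,
and on division by a monic polynomial.

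Two points should be made clear. First, Dahan states his theorem as the correctness
of a particular algorithm. We meet the same specification with a different
and shorter Euclidean algorithm, and we do not re-examine his pseudo-code. Second, one
clause of his specification is false as printed when the ideal is trivial above some
factor of $T$. We prove its corrected form (Remark~\ref{rmk:clause}).

\subsection{Earlier and related work}
\paragraph{On the local case}
The closest earlier argument is that of Hou~\cite[Algorithm~3.3 and
Proposition~3.4]{Hou13}, over a chain ring whose radical is generated by $\pi$. He
lifts a gcd of the generators modulo $\pi$, subtracts multiples of it from the
generators, divides them by $\pi$, and repeats. Reducing each lifted gcd by the later
ones then gives a strong Gr\"obner basis; see also~\cite{NS01} for such bases. This
covers $T=p^e$ when the irreducible polynomial $p$ is given. Our forward pass follows the same scheme,
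which also underlies Fulton's computation of intersection
numbers~\cite[Section~3.3]{Fu69}. Hou's second step uses $\pi$-adic expansions and
the fact that each gcd divides the previous one. Both are lost for a general $T$
(Example~\ref{ex:split}). Our contribution is Lemma~\ref{lem:lift}, which
replaces that step, works one degree at a time and accepts an arbitrary divisor of $T$.
It is this lemma that makes splitting unnecessary. For $T$ a power of $x$, a fast algorithm is
announced in~\cite{Da24}.

\paragraph{On matrix methods}
Describing an ideal by one polynomial in each degree goes back at least to
Szekeres~\cite{Sz52}; see also Ayoub~\cite{Ay83} and Lazard~\cite{La85}. Lazard, and
in greater generality Schost and St-Pierre~\cite{SS23}, obtain these polynomials
from Hermite or Howell forms of Sylvester-like matrices. That route needs a bound on the
degrees of the multipliers and a normal form algorithm. The factored shape of the
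basis then comes from Lazard's structure theorem, whereas here it holds by
construction.

\paragraph{On dynamic evaluation}
Computing in a quotient ring as if it were a field, until a zero divisor shows up, is the
D5 principle~\cite{D5}. Directed evaluation~\cite{HL20} follows one
branch and postpones the others. Moduli that are not squarefree are treated
in~\cite{FHS20} for resultants, by splitting and Hensel lifting, and in~\cite{EH19} for
Gr\"obner bases, by splitting and Buchberger's algorithm. Cheng~\cite{Ch26} runs
Euclid's algorithm modulo an integer $N$ while keeping coefficients modulo a power of $N$. We borrow from this
tradition the passage to a divisor of the modulus. In our algorithm the cofactor
opens no branch and need not be coprime to the divisor.

\subsection{Organization}
Section~\ref{sec:prel} reduces the problem to finding one polynomial, called a pivot, in each
degree. Section~\ref{sec:gb} computes the pivots, and Section~\ref{sec:family} derives
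the family of lexGbs, which completes the proof. Section~\ref{sec:cost}, on which the
theorems do not depend, bounds the cost. Section~\ref{sec:concl} treats integer
coefficients and notes some by-products.

\paragraph{Notations and conventions}
\begin{itemize}[-]\setlength\itemsep{-2pt}
\item $k$ is a field and $A=k[x]$. Gcds in $A$ are monic. The product of the monic
irreducible factors of $h\in A$ is $\sqfp(h)$; it is never computed.
\item For $f\in A[y]$, the degree and the leading coefficient $\lc(f)\in A$ are taken
with respect to $y$. If $w$ is monic in $y$, then $\rem(f,w)$ is the remainder of $f$ by $w$.
\item For a non-constant $c\in A$, $\deg_c(f)$ is the degree of the image of $f$ in
$(A/\id{c})[y]$, and $\lc_c(f)\in A$ is the coefficient of $f$ in that degree.
Zero has degree $-\infty$.
\item An empty product of ideals is $\id{1}$.
\end{itemize}

\section{Preliminaries}\label{sec:prel}
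A lexGb of an ideal $I\subset A[y]$ is a finite subset of $I$ such that the leading
monomial of every non-zero $f\in I$ is a multiple of the leading monomial of one of its
members. Such a set generates $I$. It is minimal if none of its leading monomials divides
another. If $f$ has degree $n$, its leading monomial is $x^{\deg_x\lc(f)}y^n$.

\begin{Def}
A \emph{pivot of degree $n$} of $I$ is a product $hw\in I$, where $h\in A$ is
monic in $x$ and $w\in A[y]$ is monic of degree $n$ in $y$, such that $h$ divides
$\lc(f)$ for every $f\in I$ of degree $n$.
\end{Def}

\begin{Lem}[From pivots to a lexGb]\label{lem:pivots}
Suppose that $I$ has a pivot $h_nw_n$ of degree $n$ for every $n\ge0$. Then
$h_{n+1}\mid h_n$ for all $n$, and the pivots for which $n=0$ or $h_n\ne h_{n-1}$ form a
minimal lexGb of $I$.
\end{Lem}
\begin{proof}
The polynomial $yh_nw_n\in I$ has degree $n+1$, so $h_{n+1}\mid h_n$. Along the
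retained pivots, the degree in $y$ increases and $\deg_x h_n$ decreases strictly. So they are
finitely many, and none of their leading monomials divides another. Let $f\in I$ have
degree $n\ge 0$, and let $m\le n$ be the last retained index. Then $h_m=h_n$ divides $\lc(f)$,
so the leading monomial of $h_mw_m$ divides that of $f$.
\end{proof}

\begin{Def}
Let $c\in A$ be non-constant. A polynomial $g\in A[y]$ is \emph{regular modulo $c$} if
$g=0$, or if $g\not\equiv0\bmod c$ and $\lc_c(g)$ is coprime to $c$. Its \emph{level} is
$\infty$ in the first case and $\deg_c(g)$ in the second.
\end{Def}

A regular polynomial stays regular, with the same level, when $c$ is replaced by a
non-constant divisor.

\section{Gr\"obner basis from a remainder sequence}\label{sec:gb}

\subsection{Euclid's algorithm with a shrinking modulus}

\paragraph{Overview of Algorithm~\ref{algo:peel} ``\Peel''}
The algorithm computes a gcd $g$ of the generators modulo $c$, starting from $c=T$. A leading
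coefficient that is not invertible is made to vanish by shrinking $c$. Only the quotients are
computed modulo $c$. The subtractions take place in $A[y]$, so the ideal does not change.

\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{a finite list $F\subset A[y]$ and a monic non-constant $T\in A$.}
\KwOut{a divisor $c$ of $T$, a polynomial $g$ and a list $F'$, as in Lemma~\ref{lem:peel}.}
\BlankLine
$c\leftarrow T$;\quad $g\leftarrow0$;\quad $L\leftarrow[\,]$\;
\For{$f\in F$}{
  \While{$f\not\equiv0\bmod c$}{
    $\gamma\leftarrow\gcd(c,\ \lc_c(f))$\;
    \eIf{$\gamma\ne1$}{
      $c\leftarrow\gamma$\nllabel{l:shrink}\;
    }{
      $q\leftarrow$ the quotient of $g$ by $f$ in $(A/\id{c})[y]$, lifted to $A[y]$ with the same degree\;
      $(g,\ f)\leftarrow(f,\ g-qf)$\nllabel{l:div}\;
    }
  }
  append $f$ to $L$\;
}
\Return{$(c,\ g,\ F')$, where $F'$ lists the non-zero polynomials among $g$ and the $f/c$, $f\in L$}\;
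\caption{\label{algo:peel}\quad $(c,\ g,\ F')\leftarrow\Peel(F,\ T)$}
\end{algorithm}

\begin{Lem}[Correctness of Algorithm~\ref{algo:peel}]\label{lem:peel}
The algorithm terminates, $c$ is a monic non-constant divisor of $T$, and $g$ is regular
modulo $c$. The ideals $I=\id{F,T}$ and $J=\id{F',T/c}$ satisfy
\begin{equation}\label{eq:peel}
g\in J\qquad\text{and}\qquad I=\id{g}+cJ .
\end{equation}
\end{Lem}
\begin{proof}
Lines~\ref{l:shrink} and~\ref{l:div} both decrease $\deg_c(f)$, so each while loop ends.
Line~\ref{l:shrink} replaces $c$ by a non-constant divisor. This keeps $g$ regular and keeps the
members of $L$ divisible by $c$. Line~\ref{l:div} gives $g$ a regular value and preserves $\id{g,f}$.
At the end, therefore, $F'\subset A[y]$ and $I=\id{g,L,T}=\id{g}+\id{cg,L,T}=\id{g}+cJ$.
\end{proof}

\subsection{Recovering the Gr\"obner basis}
The next lemma is the heart of the proof.

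\begin{Lem}[Lifting a pivot]\label{lem:lift}
Let $c\in A$ be monic and non-constant, let $g$ be regular modulo $c$ of level $d$, and let
$I,J$ be ideals satisfying~\eqref{eq:peel}. Let $hw$ be a pivot of degree $n$ of $J$.
\begin{enumerate}[(a)]
\item If $n<d$, then $(ch)\,w$ is a pivot of degree $n$ of $I$.
\item If $n\ge d$, let $\alpha\in A$ be an inverse of $\lc_c(g)$ modulo $c$ and let
$r=\rem(\alpha y^{n-d}g,\ w)$. Then $h\,(w+r)$ is a pivot of degree $n$ of $I$.
\end{enumerate}
\end{Lem}
\begin{proof}
(a) We have $chw\in cJ\subset I$. Let $f\in I$ have degree $n$, and write $f=qg+cj$ with $j\in J$.
If $g\neq0$, then modulo $c$ the product $qg$ has degree less than $d$, while $g$ has degree $d$ and an
invertible leading coefficient. Hence $c\mid q$, and $qg\in cJ$. The latter also holds if $g=0$.
So $f=cj'$ for some $j'\in J$ of degree $n$, and $ch\mid\lc(f)$.

(b) Write $\alpha y^{n-d}g=qw+r$. Modulo $c$, both $\alpha y^{n-d}g$ and $w$ are monic of degree $n$,
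so $q\equiv1\bmod c$. Therefore
$$h\,(w+r)\;=\;h\alpha y^{n-d}g+(1-q)\,hw\;\in\;\id{g}+cJ\;=\;I .$$
The polynomial $w+r$ is monic of degree $n$. Since $I\subset J$, the leading coefficient of every element
of $I$ of degree $n$ is a multiple of $h$.
\end{proof}

\begin{Rmk}
The update $w\leftarrow w+r$ is the classical step of linear Hensel lifting. Here it is applied once per
round, and its result lies in $I$ exactly, so nothing has to converge and $c$ need not be nilpotent modulo $T$.
In~\cite{Da20} the passage from $J$ to $I$ is made only after $g$ has been turned into a
monic polynomial. That requirement is the source of the Weierstrass factorizations and of the splittings.
\end{Rmk}

\paragraph{Overview of Algorithm~\ref{algo:pivots} ``\Pivots''}
The forward pass calls \Peel{} until the modulus is $1$. The backward pass starts from the pivot
$y^n$ of the unit ideal and applies Lemma~\ref{lem:lift} once for each round.

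\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{a finite list $F\subset A[y]$ and a monic non-constant $T\in A$.}
\KwOut{a finite set $D$ of integers and, for $n\in D$, a pivot $h_nw_n$ of degree $n$ of $\id{F,T}$.}
\BlankLine
$F_1\leftarrow F$;\quad $T_1\leftarrow T$;\quad $s\leftarrow0$\;
\While{$T_{s+1}\ne1$}{
  $s\leftarrow s+1$;\quad $(c_s,\ g_s,\ F_{s+1})\leftarrow\Peel(F_s,\ T_s)$;\quad $T_{s+1}\leftarrow T_s/c_s$\;
  $d_s\leftarrow$ the level of $g_s$ modulo $c_s$;\quad if $d_s<\infty$, $\alpha_s\leftarrow\lc_{c_s}(g_s)^{-1}\bmod c_s$\;
}
$D\leftarrow\{0\}\cup\{d_i: d_i<\infty\}$\;
\For{$n\in D$}{
  $h_n\leftarrow1$;\quad $w_n\leftarrow y^n$\nllabel{l:start}\;
  \For{$i=s,\ s-1,\ldots,1$}{
    \eIf{$n<d_i$}{
      $h_n\leftarrow c_ih_n$\;
    }{
      $w_n\leftarrow w_n+\rem(\alpha_iy^{n-d_i}g_i,\ w_n)$\nllabel{l:end}\;
    }
  }
}
\Return{$(h_n,\ w_n)_{n\in D}$}\;
\caption{\label{algo:pivots}\quad $(h_n,\ w_n)_{n\in D}\leftarrow\Pivots(F,\ T)$}
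\end{algorithm}

\begin{Theo}[Correctness of Algorithm~\ref{algo:pivots}]\label{th:gb}
The list $[\,h_nw_n\,]_{n\in D}$ is a minimal lexGb of $I=\id{F,T}$. More precisely, for every $n\ge0$,
Lines~\ref{l:start}--\ref{l:end} produce a pivot $h_nw_n$ of degree $n$ of $I$, with
\begin{equation}\label{eq:hn}
h_n=\prod_{i\,:\,d_i>n}c_i .
\end{equation}
\end{Theo}
\begin{proof}
The $c_i$ are non-constant, so the while loop stops after $s\le\deg_xT$ rounds.
Put $I_i=\id{F_i,T_i}$, so that $I_1=I$ and $I_{s+1}=\id{1}$. By Lemma~\ref{lem:peel},
$g_i\in I_{i+1}$ and $I_i=\id{g_i}+c_iI_{i+1}$. Now $1\cdot y^n$ is a pivot of $I_{s+1}$, and
Lemma~\ref{lem:lift} turns it successively into a pivot of $I_s,\ldots,I_1$, with $h_n$ given
by~\eqref{eq:hn}. For $n\ge1$, this formula shows that $h_n\ne h_{n-1}$ exactly when $n$ is one of the $d_i$.
Lemma~\ref{lem:pivots} concludes.
\end{proof}

\section{The family of lexicographic Gr\"obner bases}\label{sec:family}

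\begin{Lem}[Projecting a pivot]\label{lem:proj}
Let $I$ be an ideal containing $T$, and let $U$ be a divisor of $T$ coprime to $T/U$. If $hw$ is a
pivot of degree $n$ of $I$, then $\gcd(h,U)\,w$ is a pivot of degree $n$ of $I+\id{U}$.
\end{Lem}
\begin{proof}
By B\'ezout's identity, $\gcd(h,U)\,w\in I+\id{U}$. If $f\in I+\id{U}$ has degree $n$, then
$(T/U)f\in I$, so $h$ divides $(T/U)\,\lc(f)$. As $\gcd(h,U)$ is coprime to $T/U$, it divides $\lc(f)$.
\end{proof}

\paragraph{Overview of Algorithm~\ref{algo:split} ``\Split''}
The primary factors $p^e$ of $T$ are grouped according to the first degree $m$ for which
$p\nmid h_m$. Gcds suffice to find the groups. The basis of Theorem~\ref{th:gb} is then projected on each group.

\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{a finite list $F\subset A[y]$ and a monic non-constant $T\in A$.}
\KwOut{a family of minimal lexGbs, as in Theorem~\ref{th:family}.}
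\BlankLine
$(h_n,\ w_n)_{n\in D}\leftarrow\Pivots(F,\ T)$;\quad $V\leftarrow T$\;
\For{$m\in D$, in increasing order}{
  $V'\leftarrow\gcd(V,\ h_m^{\deg_xT}\bmod V)$;\quad $U_m\leftarrow V/V'$;\quad $V\leftarrow V'$\nllabel{l:U}\;
}
$U_\infty\leftarrow V$;\quad $M\leftarrow\{m\in D\cup\{\infty\}:\ m\ne0,\ U_m\ne1\}$\;
\For{$m\in M$}{
  $\calG_m\leftarrow[\,\gcd(h_n,U_m)\,w_n\,]_{n\in D}$, by increasing $n$, omitting each entry whose gcd equals the previous one\;
}
\Return{$(\calG_m)_{m\in M}$}\;
\caption{\label{algo:split}\quad $(\calG_m)_{m\in M}\leftarrow\Split(F,\ T)$}
\end{algorithm}

\begin{Theo}[Correctness of Algorithm~\ref{algo:split}]\label{th:family}
Each $\calG_m$ is a minimal lexGb of the form
$$\calG_m=[\,h_{m1},\ h_{m2}f_{m2},\ \ldots,\ h_{m\mu}f_{m\mu}\,],\qquad
h_{mj}\in k[x],\quad f_{mj}\text{ monic in }y,$$
where $\mu$ depends on $m$. The family has the following properties.
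\begin{enumerate}[(i)]
\item The $h_{m1}$ are pairwise coprime and their product divides $T$. An irreducible factor $p$ of $T$
divides this product if and only if $\id{F,p}\ne\id{1}$.
\item $\sqfp(h_{m1})=\cdots=\sqfp(h_{m,\mu-1})$. The last coefficient $h_{m\mu}$ is $1$ or has that same squarefree part.
\item $\prod_m\id{\calG_m}=\id{F,T}$, and $\id{\calG_m}+\id{\calG_{m'}}=\id{1}$ for $m\ne m'$.
\end{enumerate}
If no irreducible factor of $T$ divides all the members of $F$, then $h_{m\mu}=1$ for every $m$.
This is the case when $F=[a,b]$ satisfies~\eqref{eq:H}.
\end{Theo}
\begin{proof}
Put $I=\id{F,T}$. At Line~\ref{l:U}, $V'$ collects the primary factors $p^e$ of $V$ such that $p\mid h_m$.
So each primary factor $p^e$ of $T$ ends up in $U_m$ for the first $m\in D$ with $p\nmid h_m$, or in $U_\infty$
if there is no such $m$. The $U_m$ are thus pairwise coprime, with product $T$. The $h_n$ form a divisor chain that
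changes only at indices in $D$. Hence, for an irreducible $p$ dividing $U_m$,
\begin{equation}\label{eq:support}
p\mid h_n\iff n<m .
\end{equation}
By Lemmas~\ref{lem:proj} and~\ref{lem:pivots}, $\calG_m$ is a minimal lexGb of $I+\id{U_m}$, and it has the stated form
since $w_0=1$. For $m\notin M$ we have $\gcd(h_0,U_m)=1$, so $I+\id{U_m}=\id{1}$.

\emph{Property (i).} The $h_{m1}=\gcd(h_0,U_m)$ divide the pairwise coprime $U_m$. By~\eqref{eq:support}, their product has the
same irreducible factors as $h_0$. For a primary factor $p^e$ of $T$, Lemma~\ref{lem:proj} with $n=0$ shows that $p\mid h_0$ if and only if
$I+\id{p^e}\ne\id{1}$. This ideal has the same radical as $\id{F,p}$.

\emph{Property (ii).} By~\eqref{eq:support}, $\gcd(h_n,U_m)$ has the same squarefree part as $U_m$ if $n<m$, and equals $1$ otherwise.
Only the last entry of $\calG_m$ can have gcd $1$.

\emph{Property (iii).} The ideals $I+\id{U_m}$ are pairwise coprime, so their product equals their intersection, which
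contains $I$. If $f$ lies in this intersection, then $(T/U_m)f\in I$ for all $m$. The $T/U_m$ have gcd $1$, so $f\in I$.

Finally, suppose that $h_{m\mu}\ne1$. Then $m=\infty$ and $h_{\max D}\ne1$, so by~\eqref{eq:hn} some $g_i$ is zero. In the notation of the
previous proof, $F\subset I_1\subset I_i=c_iI_{i+1}$. Thus $c_i$, a non-constant divisor of $T$, divides all the members of $F$.
\end{proof}

\begin{Rmk}\label{rmk:clause}
In~\cite{Da20}, the second half of (i) reads $\prod_m\sqfp(h_{m1})=\sqfp(T)$. Our statement gives this equality
whenever $\id{a,b,p}\ne\id{1}$ for every irreducible factor $p$ of $T$. Without that proviso, no algorithm can achieve it together with (iii).
Take $a=y$, $b=y+x$ and $T=x(x+1)$, which satisfy~\eqref{eq:H}. The ideal $\id{a,b,T}=\id{x,y}$ is maximal, so (iii) forces
every $h_{m1}$ to be $1$ or $x$. The equality that always holds is $\sqfp(U_0)\prod_m\sqfp(h_{m1})=\sqfp(T)$, where $U_0$ accounts for the discarded trivial
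component.
\end{Rmk}

\begin{ex}[Algorithms~\ref{algo:pivots} and~\ref{algo:split}]\label{ex:split}
Let $a=y^2-y$, $b=xy^2+y$ and $T=x^2(x+1)$. The forward pass has three rounds, with $g_i=b$ and
$$(c_1,d_1)=(x,1),\qquad(c_2,d_2)=(x,1),\qquad(c_3,d_3)=(x+1,2).$$
The levels increase, which cannot happen over a chain ring. In degree $2$ the backward pass goes through
$y^2$, $y^2-y$, $y^2+xy$ and $y^2+x^3y$. The basis is $[\,x^2(x+1),\ (x+1)y,\ y^2+x^3y\,]$.
Then $U_1=x^2$ and $U_2=x+1$, so that $\calG_1=[\,x^2,\ y\,]$ and $\calG_2=[\,x+1,\ y^2+x^3y\,]$.\qed
\end{ex}

\section{A bound on the cost}\label{sec:cost}
Degrees in $x$ are easy to control. Since $T_i\in I_i$, Algorithm~\ref{algo:peel} may reduce coefficients modulo $T_i$ in round $i$,
and the $w_n$ may be reduced modulo $T$. Degrees in $y$ can grow from one round to the next, because the coefficients hidden by $c$ are multiplied by
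the quotients. This does not affect the theorems, and one precaution keeps the growth polynomial.

Assume~\eqref{eq:H} and first run $\Pivots([a],T)$. Every round returns $g_i=a$ and the list $[a]$. The last pivot is therefore a polynomial
$u\in\id{a,T}$, monic in $y$, of degree at most $\deg_ya$. In the run on $[a,b]$, this $u$ lies in every $I_i$.
Before round $i$ we may then replace $F_i$ by the list made of $u$ and of the $\rem(f,u)$, $f\in F_i$. The ideal $I_i$ is unchanged, so the proofs above still apply.

\begin{Prop}
Let $E=\deg_xT$. Let $a,b$ satisfy~\eqref{eq:H}, be reduced modulo $T$ and have degree at most $\delta$ in $y$, with $\delta\ge1$.
With the precautions above, Algorithm~\ref{algo:split} performs $O(E^3\delta^2)$ sums, products, divisions and extended gcds of
polynomials of $k[x]$ of degree $O(E)$.
\end{Prop}
\begin{proof}
There are at most $E$ rounds. Each starts from $O(E)$ polynomials of degree at most $\delta$, and the values $\deg_c(f)$ and $\deg_c(g)$ never exceed $\delta$.
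Consider the while loop of \Peel{} for one of these polynomials. It has at most $\delta+1$ iterations. The degree of a non-zero quotient is the drop that it causes in $\deg_c(g)$,
and $\deg_c(g)$ can rise only at the first division. So the degrees of the non-zero quotients add up to at most $\delta$. A division raises
$\max(\deg_y f,\deg_y g)$ by at most the degree of its quotient. All degrees within a round are therefore $O(E\delta)$.

It follows that each while loop costs $O(E\delta^2)$ operations, as does each reduction by $u$. The forward pass thus costs $O(E^3\delta^2)$.
The backward pass makes $O(E^2)$ divisions, each of cost $O(E\delta^2)$. The computation of $u$ and the final splitting fit in the same bound.
\end{proof}

This bound is crude. We have not implemented the algorithms, and we do not claim that they run faster than those of~\cite{Da20,Da24}.

\section{Concluding remarks}\label{sec:concl}

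\paragraph{Integer coefficients}
As in~\cite{Da20}, the results carry over to $A=\mathbb{Z}$ and an integer $T>1$. For elements of $A$, read ``positive'' for ``monic'' and ``greater than $1$'' for
``non-constant'', and use the exponent $\lceil\log_2T\rceil$ at Line~\ref{l:U} of Algorithm~\ref{algo:split}. In Lemma~\ref{lem:pivots},
argue with divisibility of the leading terms $h_ny^n$ instead of degrees in $x$. The other proofs are unchanged, and the outputs are minimal strong Gr\"obner bases in $\mathbb{Z}[y]$.

\paragraph{The splitting is intrinsic}
Let $p$ be an irreducible factor of $U_m$, with $m$ finite. Reducing the basis of Theorem~\ref{th:gb} modulo $p$ and using~\eqref{eq:support}
and Lemma~\ref{lem:proj} gives $\id{F,p}=\id{w_m,p}$. So $U_m$ gathers the primary factors $p^e$ of $T$ for which the gcd of $F$ modulo $p$ has degree $m$.
The ideals $\id{\calG_m}$ therefore do not depend on the choices made during the computation.

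\paragraph{The staircase}
By~\eqref{eq:hn}, the forward pass alone determines the leading monomials of the ideal. In particular,
$\dim_kk[x,y]/\id{F,T}=\sum_n\deg_xh_n=\sum_id_i\deg_xc_i$.

\end{document}
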